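\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\txi}{\tilde\xi}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
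\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exponential Mixing and Uniform Synchronisation\\ for Stochastic Porous Media Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider porous media equations with non-linear multiplicative noise and Dirichlet boundary data on smooth bounded domains of any dimension. If the noise coefficient at $u=0$ has no zero on the closed domain, then mixing is exponential in the supremum norm. A single zero can destroy this. For general noise we bound the spread of all solutions pointwise in space at the optimal polynomial rate, and in $L^1$ with the optimal constant. We also show that solutions are H\"older continuous up to the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how fast the solutions of
\begin{equation}\label{eq:spm}
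\begin{cases}
\mathrm{d}u=\Delta\left(|u|^{m-1}u\right)\mathrm{d}t+\sum_{k\ge1}\sigma^k(x,u)\dd\beta^k(t),\\
u(0)=\xi,\qquad u|_{\partial Q}=0,
\end{cases}
\end{equation}
forget their initial condition. Here $m>1$, $Q\subset\RR^d$ is a smooth bounded connected domain, the $\beta^k$ are independent Brownian motions and $\sigma=(\sigma^k)_k$ is H\"older continuous (see Assumption \ref{as:noise}). Let $w$ solve $-\Delta w=1$, $w|_{\partial Q}=0$, and let $L^1_w=L^1(Q,w\dd x)$. Dareiotis, Gess and Tsatsoulis \cite{DGT20} proved that
\begin{equation}\label{eq:DGT}
\sup_{\xi,\txi}\E\|u(t;\xi)-u(t;\txi)\|_{L^1_w}\le Ct^{-\frac1{m-1}},
\end{equation}
and deduced mixing at this rate. The exponent is optimal for $\sigma=0$. This leaves open whether a noise acting on the degenerate state $u=0$ gives a better rate, and whether the weak norm is needed.

All solutions lie between two extremal solutions $u^-\le u^+$, started from $-\infty$ and $+\infty$. We estimate their gap $D=u^+-u^-$, which amounts to moving the supremum in \eqref{eq:DGT} inside the expectation and the norm. Our main result (Theorem \ref{thm:exp}) states that if
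\begin{equation}\label{eq:ND}
\sigma(x,0)\neq0\quad\text{for every }x\in\bar Q,
\end{equation}
then for every $q\ge1$ there are $c,C>0$ such that
\[
\E\|D(t)\|_{L^\infty}^q\le Ce^{-ct},\qquad t\ge1 .
\]
Consequently, the law of $u(t;\xi)$ converges exponentially fast and uniformly in $\xi$, in every Wasserstein distance over $C(\bar Q)$. One Brownian motion is enough, in every dimension. Away from $u=0$ the noise may degenerate, and no smallness is required.

One might expect exponential mixing as soon as $\sigma(\cdot,0)\not\equiv0$. This is false. For every $\eps>0$ we give a smooth additive noise on the unit disc which vanishes only at the centre, and for which mixing is no faster than $t^{-\frac1{m-1}-\eps}$ (Theorem \ref{thm:counter}).

Without \eqref{eq:ND}, we obtain a sharp form of \eqref{eq:DGT}. Let $t^{-\frac1{m-1}}f(x)$ be the positive separable solution of the deterministic equation. For every $\sigma$ covered by \cite{DGT20} we prove (Theorem \ref{thm:pol})
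\[
\big(\E D(t,x)^m\big)^{\frac1m}\le 2m^{\frac1{m-1}}\,t^{-\frac1{m-1}}f(x),\qquad \E\|D(t)\|_{L^1}\le2\,t^{-\frac1{m-1}}\|f\|_{L^1}.
\]
The second bound is an equality for $\sigma=0$. Thus noise never increases the expected $L^1$-spread of the solutions.

The polynomial bounds rest on the observation that $\E(|u^+|^{m-1}u^+-|u^-|^{m-1}u^-)$ decreases in time at each point. The exponential bound needs a lower bound on the diffusivity $m|u|^{m-1}$, which cannot hold at all times because solutions change sign. We show that near any given point of $\bar Q$, with positive probability, $|u|\ge cw^{1/m}$ during some time interval. This uses a H\"older estimate, a short Girsanov shift and a De Giorgi iteration for $u/w^{1/m}$. We then show that such local events make a concave functional of the difference of two solutions contract.

\subsection{Comments on the literature}

For additive noise, polynomial mixing in $H^{-1}$ goes back to Da Prato, R\"ockner, Rozovskii and Wang \cite{DPRRW06}. Non-linear multiplicative noise was treated in \cite{DGT20}, on the basis of the entropy theory of Dareiotis, Gerencs\'er and Gess \cite{DGG19}. We take well-posedness and the weighted $L^1$-contraction from \cite{DGT20}.

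Exponential mixing was obtained by Wang \cite{Wan07,Wan15} and Liu \cite{Liu09} through Harnack inequalities and couplings. These results hold in total variation, but they need an additive part of the noise that forces every mode strongly enough, which confines them to $d=1$ (see the discussion in \cite{DGT20}). Barrera and T\"olle \cite{BT26} survey the parallel situation for the $p$-Laplace equation. Popat and Wu \cite{PW25} obtained exponential rates for porous medium diffusion with conservative noise of Dean--Kawasaki type. We know of no earlier exponential rate for \eqref{eq:spm} under a pointwise condition such as \eqref{eq:ND}.

Order preservation was used for synchronisation by Flandoli, Gess and Scheutzow \cite{FGS17} and by Gess and Tsatsoulis \cite{GT20}. Butkovsky and Scheutzow \cite{BS20} used it to prove exponential ergodicity of reaction-diffusion equations with degenerate noise. Their criterion requires that the order of two solutions can be reversed on the whole domain, whereas we only control the sign of a solution near one point at a time. The combination of time monotonicity with the Green operator in Section \ref{s:pol} is modelled on the deterministic argument of Bonforte and V\'azquez \cite{BV15}.

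Concerning regularity, supremum estimates are due to Dareiotis and Gess \cite{DG19}, Sobolev estimates to Bruno, Gess and Weber \cite{BGW22}, and continuity for linear multiplicative noise to Gess \cite{Ge14}. For uniformly parabolic equations, H\"older continuity was proved by Debussche, de Moor and Hofmanov\'a \cite{DMH15} and by Hsu, Wang and Wang \cite{HWW17}. Lemma \ref{lem:DG} is a degenerate, weighted version of the stochastic De Giorgi iteration in \cite{HWW17}. Our H\"older estimate is a Campanato-type perturbation of the deterministic one \cite{DF85,Lia20,Lia21}.

\subsection{Organisation of the article}

Section \ref{s:form} recalls the solution theory and Section \ref{s:main} states the results. Section \ref{s:basic} contains the entropy estimates and the De Giorgi lemma. The regularity results are proved in Section \ref{s:reg}, and the results on ergodicity in Section \ref{s:erg}. The appendix collects facts about the weight $w$.

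\subsection{Notation}

We write $A(r)=|r|^{m-1}r$, $\fra=\sqrt{A'}$ and $[g](r)=\int_0^rg$. The norm of $\ell^2$ is $|\cdot|$, and repeated indices $k$ are summed. Function spaces are over $Q$ unless indicated, subscripts $\omega,t,x$ refer to the variables, and $\int$ stands for $\int_Q\mathrm{d}x$. Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$, so that $w=G1$. By Hopf's lemma, $\nabla w\ne0$ on $\partial Q$ and $w$ is comparable to the distance to $\partial Q$. In particular, Hardy's inequality reads $\|g/w\|_{L^2}\le C\|\nabla g\|_{L^2}$ for $g\in H^1_0$. We fix cut-offs $\varrho_\eps\in C_c^\infty(Q)$ with $0\le\varrho_\eps\le1$, $\varrho_\eps=1$ on $\{w\ge2\eps\}$ and $w|\nabla\varrho_\eps|+w^2|\Delta\varrho_\eps|\le C$.

We denote by $f$ the positive solution of
\begin{equation}\label{eq:f}
-\Delta f^m=\tfrac1{m-1}f,\qquad f|_{\partial Q}=0,
\end{equation}
see \cite{AP81}. Then $Gf=(m-1)f^m$, and this function is comparable to $w$.

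The Wasserstein distance of order $q$ over a Banach space $E$ is $\mathcal W_{q,E}$. Constants $c,C>0$ may change from line to line and never depend on the initial condition, unless we say so.

\section{Formulation}\label{s:form}

Throughout, we make the same assumption on the noise as \cite{DGT20}.

\begin{assumption}\label{as:noise}
There are $K\ge1$, $\kappa\in(0,\frac12]$ and $\bar\kappa\in(\frac1{m\wedge2},1]$ such that $\sigma:\bar Q\times\RR\to\ell^2$ satisfies, whenever $|r-\tilde r|\le1$,
\[
|\sigma(x,r)|\le K(1+|r|),\qquad|\sigma(x,r)-\sigma(y,\tilde r)|\le K|r-\tilde r|^{\frac12+\kappa}+K(1+|r|)|x-y|^{\bar\kappa}.
\]
\end{assumption}

\begin{definition}\label{def:sol}
Let $\xi\in L^{m+1}_{\omega,x}$ be $\mathcal F_0$-measurable. A predictable process $u$ is an entropy solution of \eqref{eq:spm} if the following hold on every interval $[0,T]$.
\begin{enumerate}
\item[i.] $u\in L^{m+1}_{\omega,t,x}$ and $A(u)\in L^2_{\omega,t}H^1_0$.
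\item[ii.] If $g$ is bounded and continuous, then $[\fra g](u)\in L^2_{\omega,t}H^1$ and $\nabla[\fra g](u)=g(u)\nabla[\fra](u)$.
\item[iii.] If $\eta\in C^2(\RR)$ is convex, $\eta''$ has compact support, and $\phi=\varphi\varrho$ with non-negative $\varphi\in C_c^\infty([0,T))$ and $\varrho\in C_c^\infty(Q)$, then almost surely
\begin{align*}
-\int_0^T\!\!\int\eta(u)\partial_t\phi\dd t\le\int\eta(\xi)\phi(0)&+\int_0^T\!\!\int\Big([\eta'A'](u)\Delta\phi+\phi\,\eta''(u)\big(\tfrac12|\sigma|^2-|\nabla[\fra](u)|^2\big)\Big)\mathrm{d}t\\
&+\int_0^T\!\!\int\phi\,\eta'(u)\sigma^k\dd\beta^k .
\end{align*}
\end{enumerate}
Here and below $\sigma$ abbreviates $\sigma(x,u)$.
\end{definition}

The next theorem collects Theorems 3.1, 3.3 and 3.13, Propositions 3.4 and 3.11, Remark 3.5, Corollaries 4.5 and 6.1, and the first step of the proof of Theorem 3.8 in \cite{DGT20}. The numbering is that of the first arXiv version.

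\begin{theorem}[\cite{DGT20}]\label{thm:DGT}
There is a unique entropy solution $u(\cdot;\xi)$, and it is continuous in time with values in $L^1_\omega L^1_w$. For $u=u(\cdot;\xi)$ and $\tilde u=u(\cdot;\txi)$,
\begin{equation}\label{eq:contr}
\E\|u(t)-\tilde u(t)\|_{L^1_w}+\E\int_0^t\|A(u)-A(\tilde u)\|_{L^1}\dd s\le\E\|\xi-\txi\|_{L^1_w}.
\end{equation}
The solution map extends by continuity to $\xi\in L^1_\omega L^1_w$. For $s>0$, the process $u(s+\cdot;\xi)$ is the entropy solution with initial condition $u(s;\xi)$ driven by $\beta(s+\cdot)-\beta(s)$. The solutions define a Markov semigroup $P_t$ on $L^1_w$, which has a unique invariant probability measure $\mu$.
\end{theorem}

We also use the Markov property for pairs of solutions and for events that depend on a time interval. The proof is the same as for $P_t$: one approximates the initial condition by simple random variables and uses \eqref{eq:contr}.

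Taking $\eta(r)=\pm r$ shows that $u$ has a version with continuous paths in $H^{-1}$ such that
\begin{equation}\label{eq:weak}
u(t)=\xi+\int_0^t\Delta A(u)\dd s+\int_0^t\sigma^k\dd\beta^k .
\end{equation}
Test the difference of two such identities with $w$, take expectations and add \eqref{eq:contr}. This gives the comparison principle
\begin{equation}\label{eq:comp}
\E\|(u(t;\xi)-u(t;\txi))_+\|_{L^1_w}\le\E\|(\xi-\txi)_+\|_{L^1_w}.
\end{equation}
Note also that $-u$ solves \eqref{eq:spm} with the coefficient $-\sigma(x,-r)$, which again satisfies Assumption \ref{as:noise}.

Finally, we need two deterministic facts. If $\sigma=0$ and $\xi$ is bounded, then the solution is the usual weak energy solution, and it is bounded by $\|\xi\|_{L^\infty}$ \cite{Vaz07}. Moreover, there are $\alpha_0,C>0$, depending only on $d$ and $m$, such that every such solution $U$ of $\partial_tU=\Delta A(U)$ with $|U|\le1$ in $(-1,0]\times B_1$ satisfies
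\begin{equation}\label{eq:det}
\operatorname*{osc}_{(-s^2,0]\times B_s}U\le Cs^{\alpha_0},\qquad0<s\le1 .
\end{equation}
This is the interior H\"older estimate for local weak solutions \cite{DF85}; see \cite{Lia20,Lia21} for solutions that change sign.

\section{Main results}\label{s:main}

\subsection{Regularity}

\begin{proposition}\label{prop:env}
For $t>0$, the monotone limits $u^\pm(t)=\lim_{n\to\infty}u(t;\pm n)$ exist in $L^p_{\omega,x}$ for every $p<\infty$. For $s>0$, the process $u^\pm(s+\cdot)$ is the entropy solution with initial condition $u^\pm(s)$. For every $\xi\in L^1_\omega L^1_w$ we have $u^-(t)\le u(t;\xi)\le u^+(t)$ almost surely.
\end{proposition}

Thus $D(t):=u^+(t)-u^-(t)$ is the essential supremum of $|u(t;\xi)-u(t;\txi)|$ over all $\xi$ and $\txi$.

\begin{theorem}\label{thm:holder}
For every $q\ge1$ there are $\alpha,C>0$, depending only on $q,m,Q$ and $K$, with the following property. If $u=u^\pm$, or $u=u(\cdot;\xi)$ with $\xi\in L^1_\omega L^1_w$, then
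\[
\sup_{t\ge1}\E\|u\|^q_{C^\alpha([t,t+1]\times\bar Q)}\le C,
\]
and $u$ vanishes on $[1,\infty)\times\partial Q$.
\end{theorem}

\subsection{Ergodicity}

The first theorem needs nothing beyond Assumption \ref{as:noise}.

\begin{theorem}\label{thm:pol}
For every $t>0$,
\begin{align}
\big(\E D(t,x)^m\big)^{\frac1m}&\le2m^{\frac1{m-1}}\,t^{-\frac1{m-1}}f(x)\qquad\text{for almost every }x\in Q,\label{eq:point}\\
\E\int D(t)\psi&\le2\,t^{-\frac1{m-1}}\int f\psi\qquad\text{for }\psi=1\text{ and }\psi=w.\label{eq:sharp}
\end{align}
If $\sigma=0$, then $D(t)=2t^{-\frac1{m-1}}f$. Furthermore, for every $q\ge1$ there are $\eps,C>0$ such that
\begin{equation}\label{eq:sup}
\E\|D\|^q_{L^\infty([t,t+1]\times Q)}\le C\big(\E\|D(t)\|_{L^1_w}\big)^\eps,\qquad t\ge1.
\end{equation}
\end{theorem}

So \eqref{eq:sharp} is optimal, and \eqref{eq:point} is optimal up to the factor $m^{\frac1{m-1}}<e$.

\begin{theorem}\label{thm:exp}
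Assume \eqref{eq:ND}. For every $q\ge1$ there are $c,C>0$ such that
\begin{equation}\label{eq:exp}
\E\|D\|^q_{L^\infty([t,t+1]\times Q)}\le Ce^{-ct},\qquad t\ge1.
\end{equation}
Moreover, for $\xi,\txi\in L^1_w$ and $t\ge0$,
\begin{equation}\label{eq:half}
\E\|u(t;\xi)-u(t;\txi)\|_{L^1_w}^{1/2}\le Ce^{-ct}\|\xi-\txi\|_{L^1_w}^{1/2}.
\end{equation}
\end{theorem}

If $\txi$ has law $\mu$, then $(u(t;\xi),u(t;\txi))$ is a coupling of $P_t^*\delta_\xi$ and $\mu$ whose components differ by at most $D(t)$. Hence the two theorems give the following rates of mixing.

\begin{corollary}\label{cor:mix}
The measure $\mu$ is concentrated on H\"older continuous functions that vanish on $\partial Q$, and
\[
\sup_{\xi\in L^1_w}\mathcal W_{m,L^m}(P_t^*\delta_\xi,\mu)\le2m^{\frac1{m-1}}\|f\|_{L^m}\,t^{-\frac1{m-1}},\qquad t>0.
\]
For every $q\ge1$, the quantity $\sup_{\xi\in L^1_w}\mathcal W_{q,C(\bar Q)}(P_t^*\delta_\xi,\mu)$ decays at least polynomially, and exponentially if \eqref{eq:ND} holds.
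\end{corollary}

Condition \eqref{eq:ND} cannot be dropped even at one point.

\begin{theorem}\label{thm:counter}
Let $Q\subset\RR^2$ be the unit disc and $\eps>0$. There are $n\in\mathbb N$ and $c>0$ such that, for the additive noise given by $\sigma^1+i\sigma^2=(x_1+ix_2)^n$ and $\sigma^k=0$ for $k\ge3$,
\[
\sup_{\|\xi\|_{L^\infty}\le1}\mathcal W_{1,L^1_w}(P_t^*\delta_\xi,\mu)\ge c\,t^{-\frac1{m-1}-\eps},\qquad t\ge1 .
\]
\end{theorem}

\begin{remark}
We do not claim that \eqref{eq:ND} is necessary for exponential mixing. When it fails, we do not determine the best polynomial rate in $L^\infty$, or for moments of order greater than $m$.
\end{remark}

\section{Entropy inequalities and a De Giorgi lemma}\label{s:basic}

Let $\cX$ be the set of $\mathcal F_0$-measurable $\xi$ such that $\E\|\xi\|_{L^p}^p<\infty$ for all $p<\infty$. In this section $u=u(\cdot;\xi)$ with $\xi\in\cX$. We first allow the entropies to depend on $(t,x)$.

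\begin{lemma}\label{lem:ent}
Let $H(t,x,r)$ be of class $C^3$ and convex in $r$. Assume that $H=0$ for $x$ outside a compact subset of $Q$ and that $H_{rr}=0$ for large $|r|$. Then for every $t$, almost surely,
\begin{equation}\label{eq:ent}
\begin{aligned}
\int H(t,x,u(t))&+\int_0^t\!\!\int\Big(H_{rr}|\nabla[\fra](u)|^2+\nabla_xH_r\cdot\nabla A(u)\Big)\mathrm{d}s\\
&\le\int H(0,x,\xi)+\int_0^t\!\!\int\Big(H_t+\tfrac12H_{rr}|\sigma|^2\Big)\mathrm{d}s+\int_0^t\!\!\int H_r\sigma^k\dd\beta^k,
\end{aligned}
\end{equation}
where the derivatives of $H$ are evaluated at $(s,x,u(s,x))$.
\end{lemma}

\begin{proof}
For $H=\varphi(t)\varrho(x)\eta(r)$ this follows from Definition \ref{def:sol}. Indeed, integrate by parts in $x$, approximate $\one_{[0,t]}$ and use the continuity in $L^1_\omega L^1_w$. If $H$ is affine in $r$, then equality holds by \eqref{eq:weak}. Both sides are linear in $H$, so we may assume that $H=H_r=0$ at $r=0$. Mollify $H_{rr}$ with a product kernel and replace the convolution by Riemann sums. This approximates $H_{rr}$ in $C^1$, on $[0,t]\times Q\times\RR$, by finite sums of products $\varphi(t)\varrho(x)\eta''(r)$ of non-negative smooth functions, with supports in a fixed compact set. All terms in \eqref{eq:ent} pass to the limit.
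\end{proof}

\begin{lemma}\label{lem:Lp}
Let $p\ge m+3$ and $F=|u|^{\frac{p+m-3}2}u$. Then $F\in L^2_{\omega,t}H^1_0$. There are $c_1,c_2>0$, depending only on $p$ and $m$, such that for every positive $\chi\in C^\infty(\bar Q)$ and every $t$, almost surely,
\begin{equation}\label{eq:Lp}
\begin{aligned}
\int\chi|u(t)|^p+c_1\int_0^t\!\!\int\chi|\nabla F|^2\dd s\le\int\chi|\xi|^p&+\int_0^t\!\!\int\Big(c_2|\nabla\chi||F||\nabla F|+p^2\chi|u|^{p-2}|\sigma|^2\Big)\mathrm{d}s\\
&+p\int_0^t\!\!\int\chi|u|^{p-2}u\,\sigma^k\dd\beta^k .
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:mom}
\E\|u(t)\|_{L^p}^p\le C_p\min\Big\{1+\E\|\xi\|_{L^p}^p,\ (t\wedge1)^{-\frac p{m-1}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_N(0)=\eta_N'(0)=0$ and $\eta_N''(r)=p(p-1)|r|^{p-2}\psi(|r|/N)$, where $\psi$ is smooth and non-increasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Apply Lemma \ref{lem:ent} to $\varrho_\eps\chi\eta_N$. Since $|\eta_N'|\le C_N|A|$, the term containing $\nabla\varrho_\eps$ is bounded by $C_N\int_0^t\int_{\{w\le2\eps\}}w^{-1}|A(u)||\nabla A(u)|$. It vanishes as $\eps\to0$, by Hardy's inequality.

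Take first $\chi=1$. We have $(1+r^2)\eta_N''\le C(1+\eta_N)$ uniformly in $N$. Gronwall's lemma and monotone convergence therefore show that $\E\|u(t)\|_{L^p}^p$ is locally bounded in $t$, and that $|u|^{p-2}|\nabla[\fra](u)|^2$ is integrable. The truncations of $F$ are Lipschitz functions of $A(u)\in H^1_0$. By the chain rule, $F\in L^2_{\omega,t}H^1_0$, the quantity $|\nabla F|^2$ is a constant multiple of $|u|^{p-2}|\nabla[\fra](u)|^2$, and $|F||\nabla F|$ is a constant multiple of $|u|^{p-1}|\nabla A(u)|$. Since $p$ is arbitrary, all moments are finite, and $N\to\infty$ gives \eqref{eq:Lp}.

Let $y(t)=\E\|u(t)\|_{L^p}^p$. Apply \eqref{eq:Lp} with $\chi=1$, starting from time $s$. The inequalities of Poincar\'e, Jensen and Young give
\[
y(t)+c\int_s^ty^{1+\frac{m-1}p}\le y(s)+C(t-s),\qquad0\le s\le t .
\]
Comparison with the corresponding ordinary differential equation yields \eqref{eq:mom}.
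\end{proof}

The same truncation shows that \eqref{eq:ent} remains true if, instead of $H_{rr}=0$ for large $|r|$, we assume that $H$ and its derivatives grow polynomially in $r$. By Fatou's lemma, the second bound in \eqref{eq:mom} holds for every $\xi\in L^1_\omega L^1_w$. In particular, any solution restarted at a positive time has its initial condition in $\cX$.

We now turn to the quotient
\[
\theta:=u\,w^{-1/m},\qquad\text{so that}\qquad A(u)=wA(\theta).
\]
Call $\zeta\in C^\infty(\bar Q)$ a \emph{localiser} if $\nabla w\cdot\nabla\zeta\le Cw$ on $\{\zeta>0\}$ for some $C$, and write $O_s=\{x\in Q:\zeta(x)>s\}$. The sets $O_s$ may reach the boundary.

\begin{lemma}\label{lem:DG}
There are $p_0\ge m+3$ and $\delta>0$, depending only on $d$ and $m$, with the following property. Let $\E\|\xi\|_{L^{p_0}}^{p_0}\le R$, let $\zeta$ be a localiser and let $0\le\tau_0<\tau\le2$. Let $l\in(0,1]$ and $k\ge-4$ satisfy $[k,k+l]\cap(-l,l)=\emptyset$. If $\tau_0=0$, assume in addition that $\xi\le kw^{1/m}$ on $O_0$. Then the set $E=\{(t,x)\in(0,\tau)\times O_0:\theta>k\}$ satisfies
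\[
\PP\Big(|E|\le\eps\ \text{ and }\esssup_{(\tau_0,\tau)\times O_1}\theta>k+l\Big)\le C\eps^\delta,\qquad\eps>0 .
\]
The constant $C$ depends only on $m,Q,K,R,\zeta,l,\tau_0$. In particular, it is independent of $k$ and $\tau$.
\end{lemma}

\begin{proof}
For $n\ge0$ let $s_n=1-2^{-n}$, $k_n=k+ls_n$ and $t_n=\tau_0s_n$. With $\gamma=1-\frac1m$, set
\[
E_n=\{(t,x)\in(t_n,\tau)\times O_{s_n}:\theta>k_n\},\qquad X_n(t)=\int_0^t\!\!\int\one_{E_n}w^\gamma(1+|u|)^{m+1}\dd s,\qquad X_n=X_n(\tau).
\]
If $X_n\to0$, then $\theta\le k+l$ almost everywhere on $(\tau_0,\tau)\times O_1$.

Choose a smooth convex $\eta_n$ such that $\eta_n=0$ on $(-\infty,k_n]$, $\eta_n'=1$ on $[k_n+l2^{-n-2},\infty)$ and $\eta_n''\le C2^n$. Then $(\eta_n')^2\le C2^n\eta_n$, and $\eta_n\ge c2^{-n}$ on $[k_{n+1},\infty)$. Let $\psi_n$ increase smoothly from $0$ to $1$ on $[s_n,s_{n+1}]$, and let $\varphi_n$ do so on $[t_n,t_{n+1}]$, with $j$-th derivatives bounded by $C2^{nj}$ for $j=1,2$. If $\tau_0=0$, take $\varphi_n=1$. Put $\phi_n=\psi_n(\zeta)^2$ and
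\[
\mathcal E_n(t)=\varphi_n(t)\int\phi_nw^{1+\frac1m}\eta_n(\theta),\qquad
\mathcal D_n(t)=\int_0^t\!\!\int\varphi_n\phi_nw^2\,\nabla\eta_n'(\theta)\cdot\nabla A(\theta)\dd s .
\]
The function $\eta_n'\circ A^{-1}$ is smooth and non-decreasing. Its Lipschitz constant is at most $C2^n$, because $A'\ge l^{m-1}$ on $[k,k+l]$. Hence $\eta_n'(\theta)\in H^1_{\mathrm{loc}}$ and
\begin{equation}\label{eq:coer}
|\nabla\eta_n'(\theta)|^2\le C2^n\,\nabla\eta_n'(\theta)\cdot\nabla A(\theta).
\end{equation}

\emph{Step 1: Energy inequality.} Apply Lemma \ref{lem:ent} to $H=\varphi_n\phi\,w^{1+\frac1m}\eta_n(rw^{-\frac1m})$, where $\phi=\varrho_\eps\phi_n$. The initial term vanishes. Let $q_n(r)=\int_{k_n}^r\eta_n'A'$, so that
\[
0\le q_n(\theta)\le(|A(\theta)|+4^m)\one_{\{\theta>k_n\}}.
\]
By the chain rule and \eqref{eq:gs}, the two gradient terms in \eqref{eq:ent} add up to $\varphi_n$ times
\[
\int\nabla\big(w\phi\eta_n'(\theta)\big)\cdot\nabla\big(wA(\theta)\big)=\int\phi w^2\nabla\eta_n'(\theta)\cdot\nabla A(\theta)-\int q_n(\theta)\Div(w^2\nabla\phi)+\int w\phi\eta_n'(\theta)A(\theta).
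\]
The terms with derivatives of $\varrho_\eps$ are bounded by $C_n\int_{\{w\le2\eps\}}(1+|A(u)|/w)$. By Hardy's inequality we may therefore let $\eps\to0$, which replaces $\phi$ by $\phi_n$.

Since $\zeta$ is a localiser, $\Div(w^2\nabla\phi_n)\le C4^nw^2\one_{O_{s_n}}$. Also $-\eta_n'(\theta)A(\theta)\le4^m\one_{\{\theta>k_n\}}$. The It\^o correction is $\frac12\varphi_n\phi_nw^\gamma\eta_n''(\theta)|\sigma|^2$, and the term with $\varphi_n'$ is at most $C2^nw(1+|u|)\one_{E_n}$. Each of these four contributions is thus at most $C4^nX_n(t)$. Almost surely, for almost every $t$, we obtain
\[
\mathcal E_n(t)+\mathcal D_n(t)\le C4^nX_n(t)+\cN_n(t),\qquad\cN_n(t)=\int_0^t\!\!\int\varphi_n\phi_nw\,\eta_n'(\theta)\sigma^j\dd\beta^j .
\]
The martingale $\cN_n$ is square integrable. By the Cauchy--Schwarz inequality and $(\eta_n')^2\le C2^n\eta_n$, it satisfies $\mathrm d\langle\cN_n\rangle\le C2^n\mathcal E_n(t)\dd X_n(t)$. The Burkholder--Davis--Gundy and Young inequalities now give, for every stopping time $T\le\tau$,
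\[
\E\Big(\esssup_{t\le T}\mathcal E_n(t)+\mathcal D_n(T)\Big)\le C4^n\,\E X_n(T).
\]
Let $W_n=\esssup_{t\le\tau}\mathcal E_n(t)+\mathcal D_n(\tau)$. Stopping when $X_n(\cdot)$ reaches $b$, we find
\begin{equation}\label{eq:leng}
\PP(X_n<b,\ W_n>a)\le C4^n\,b/a,\qquad a,b>0 .
\end{equation}

\emph{Step 2: Non-linear gain.} Let $g=w\,\psi_n(\zeta)\eta_n'(\theta)$, which equals $w$ on $E_{n+1}$. By Lemma \ref{lem:gs} and \eqref{eq:coer},
\[
\int_{t_{n+1}}^\tau\|\nabla g\|_{L^2}^2\dd t\le C4^n(W_n+X_n),\qquad\esssup_t\int\one_{E_{n+1}}w^{1+\frac1m}\le C2^nW_n .
\]
Lemma \ref{lem:sob}, with $\nu=\gamma/(5d)$, then gives $\iint_{E_{n+1}}w^\gamma\le C8^n(W_n+X_n)^{1+\nu}$.

Let $q=2(1+\nu)/\nu$, $p_0=(m+1)q$ and $\Lambda=\|(1+|u|)^{m+1}\|_{L^q((0,2)\times Q)}$. Then $\E\Lambda\le C$ by \eqref{eq:mom}. With $\delta_1=\nu/8$, H\"older's inequality yields
\begin{equation}\label{eq:rec}
X_{n+1}\le C8^n\Lambda\,(W_n+X_n)^{1+4\delta_1},\qquad X_0\le C\Lambda|E|^{1/2}.
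\end{equation}

\emph{Step 3: Iteration.} We may assume that $\eps$ is small. Set $b_0=\eps^{1/4}$, $b_n=b_08^{-n/\delta_1}$ and $a_n=b_n^{1-\delta_1}$. Suppose that $\Lambda\le b_0^{-\delta_1}$ and $|E|\le\eps$. Then $X_0<b_0$ by \eqref{eq:rec}. Note that $(1-\delta_1)(1+4\delta_1)\ge1+2\delta_1$. So if $X_n<b_n$ and $W_n\le a_n$, then
\[
X_{n+1}\le C8^nb_0^{-\delta_1}b_n^{1+2\delta_1}\le Cb_0^{\delta_1}b_n<b_{n+1}.
\]
By \eqref{eq:leng}, the probability that $|E|\le\eps$ and $X_n\not\to0$ is therefore at most
\[
\PP(\Lambda>b_0^{-\delta_1})+\sum_{n\ge0}C4^nb_n^{\delta_1}\le Cb_0^{\delta_1}.
\]
The lemma follows with $\delta=\delta_1/4$.
\end{proof}

\section{Proofs of regularity}\label{s:reg}

\subsection{Proof of Proposition \ref{prop:env}}

By \eqref{eq:comp}, the sequences $u(t;\pm n)$ are monotone. By \eqref{eq:mom}, they are bounded in every $L^p_{\omega,x}$, so they converge in these spaces, and $u^\pm$ satisfy the second bound in \eqref{eq:mom}. The restart property of Theorem \ref{thm:DGT} passes to the limit by \eqref{eq:contr}. Finally, \eqref{eq:comp} gives $u^-\le u(\cdot;\xi)\le u^+$ for bounded $\xi$, and the general case follows by truncation.\qed

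\subsection{Proof of Theorem \ref{thm:holder}}

By restarting the solution we may take $t=1$. All the bounds below are uniform in the initial condition, by \eqref{eq:mom}.

\emph{Step 1: Boundedness.} Restart $u$ at time $\frac14$, and apply Lemma \ref{lem:DG} to $\pm u$ with $\zeta=2$, $l=1$, $k\ge1$, $\tau_0=\frac14$ and $\tau=\frac74$. Since $w^{-1/m}\in L^{\frac{m+1}2}$, \eqref{eq:mom} gives $\E|E|\le k^{-1}\E\iint|\theta|\le C/k$. Choosing $\eps=k^{-1/2}$, we find $\delta'\in(0,1)$ such that, for $M\ge1$, the event
\[
\Omega_M=\big\{|u|\le M(1\wedge w^{1/m})\text{ a.e. on }(\tfrac12,2)\times Q\big\}
\]
satisfies $\PP(\Omega_M^c)\le CM^{-\delta'}$. On $\Omega_M$ we have $\|u(s)\|_{L^\infty}\le M$ for every $s\in[\frac12,2]$, by continuity in $H^{-1}$. Fix $M$, put $L=M^{m-1}$, and define
\[
\cC_\rho(t_0,x_0)=(t_0-\rho^2/L,t_0)\times B_\rho(x_0).
\]

\emph{Step 2: Comparison with the deterministic equation.} Let $t_0\in[\frac34,2]$, $\rho\le\frac12$, $B_\rho(x_0)\subset Q$ and $\tau=\rho^2/L$. Let $U$ solve the deterministic Dirichlet problem on $Q$ with $U(t_0-\tau)=u(t_0-\tau)$. We claim that
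\begin{equation}\label{eq:close}
\PP\Big(\Omega_M\cap\Big\{\frac1{|\cC_\rho|}\iint_{\cC_\rho}|u-U|^{m+1}>CM^3\rho\Big\}\Big)\le e^{-M/\rho}.
\end{equation}
Put $v=u-U$, $z=A(u)-A(U)$ and $\psi=\exp(-\sqrt{1+|x-x_0|^2/\rho^2})$. Then $\rho|\nabla\psi|+\rho^2|\Delta\psi|\le C\psi$ and $\int\psi^2\le C\rho^d$. Equip $H^{-1}$ with the norm
\[
\|g\|_*^2=\langle g,(\rho^{-2}-\Delta)^{-1}g\rangle,\qquad\text{so that}\qquad\|g\|_*\le\rho\|g\|_{L^2}.
\]
For $\phi=(\rho^{-2}-\Delta)^{-1}(\psi v)$ we have $\|\psi v\|_*^2=\|\nabla\phi\|_{L^2}^2+\rho^{-2}\|\phi\|_{L^2}^2$ and
\[
\langle\psi\Delta z,\phi\rangle=\int z\big(\psi(\rho^{-2}\phi-\psi v)+2\nabla\psi\cdot\nabla\phi+\phi\Delta\psi\big)\le-\int\psi^2zv+C\rho^{-1}\|\psi z\|_{L^2}\|\psi v\|_* .
\]
On $\Omega_M$ we have $|u|,|U|\le M$, and hence $z^2\le mLzv$. Set $J=M^2\rho^{d+2}\tau$. By \eqref{eq:weak} and It\^o's formula in $H^{-1}$, there is a continuous local martingale $\cN$, started at time $t_0-\tau$, such that on $\Omega_M$
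\[
\mathrm d\|\psi v\|_*^2+\int\psi^2zv\dd t\le\frac C\tau\big(\|\psi v\|_*^2+J\big)\mathrm dt+\mathrm d\cN,\qquad\mathrm d\langle\cN\rangle\le\frac{CJ}\tau\|\psi v\|_*^2\dd t .
\]
By the exponential martingale inequality, outside an event of probability $e^{-M/\rho}$ we have $\cN\le JM/\rho+\langle\cN\rangle/(2J)$ at all times. Since $v(t_0-\tau)=0$, Gronwall's lemma on an interval of length $\tau$ then gives $\int_{t_0-\tau}^{t_0}\int\psi^2zv\le CJM/\rho$. As $zv\ge2^{1-m}|v|^{m+1}$, this proves \eqref{eq:close}.

\emph{Step 3: Mean oscillation.} Extend $u$ by zero outside $Q$, and let $\operatorname{mo}(\cC)=\inf_{a\in\RR}|\cC|^{-1}\iint_\cC|u-a|$. Given $r\le\frac14$, put $\lambda=\frac1{2d+6}$ and $\rho=r^{1-\lambda}$. We work on $\Omega_M$.

If $B_\rho(x_0)\not\subset Q$, then $\operatorname{mo}(\cC_r(t_0,x_0))\le CM\rho^{1/m}$. Otherwise, apply \eqref{eq:det} to $M^{-1}U(t_0+\tau t,x_0+\rho x)$. Outside the event in \eqref{eq:close}, we obtain
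\[
\operatorname{mo}(\cC_r(t_0,x_0))\le CMr^{\lambda\alpha_0}+\big(Cr^{-\lambda(d+2)}M^3\rho\big)^{\frac1{m+1}},
\]
and $r^{-\lambda(d+2)}\rho=r^{1/2}$. In both cases $\operatorname{mo}(\cC_r)\le CM^2r^{2\alpha_1}$, where $\alpha_1\in(0,\frac12)$ depends only on $d$ and $m$.

Use this for $r=2^{-j}$, $j\ge2$, with $t_0\in[\frac34,2]$ on a grid of mesh $r^2/(2L)$ through $2$, and with $x_0$ on a grid of mesh $r/(2\sqrt d)$ within distance $1$ of $Q$. The exceptional events have total probability at most
\[
CL\sum_{j\ge2}2^{j(d+2)}\exp(-M2^{j/2})\le C/M .
\]
Every cylinder $\cC_r(t,x)$ with $(t,x)\in[1,2]\times\bar Q$ and $r\le\frac18$ lies in a grid cylinder of radius at most $4r$. So the bound $\operatorname{mo}(\cC_r)\le CM^2r^{2\alpha_1}$ holds for all these cylinders. By Campanato's criterion, $u$ has a representative with
\[
|u(t,x)-u(s,y)|\le CM^2\big(|x-y|+\sqrt{L|t-s|}\big)^{2\alpha_1}\quad\text{on }[1,2]\times\bar Q.
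\]
It agrees with $u(t)$ for every $t$, by continuity in $H^{-1}$, and it vanishes on $\partial Q$. We have shown that
\[
\PP\big(\|u\|_{C^{\alpha_1}([1,2]\times\bar Q)}>CM^{m+2}\big)\le CM^{-\delta'},\qquad M\ge1.
\]
Thus $\E\|u\|_{C^{\alpha_1}}^{\delta''}\le C$ for some $\delta''\in(0,1)$.

\emph{Step 4: Higher moments.} For every $\lambda'\in(0,1)$ there are $\alpha>0$ and $p<\infty$ such that, on $[1,2]\times\bar Q$,
\[
\|u\|_{C^\alpha}\le C\|u\|_{C^{\alpha_1}}^{\lambda'}\|u\|_{L^p}^{1-\lambda'}.
\]
Take $\lambda'=\delta''/(2q)$, and use the Cauchy--Schwarz inequality and \eqref{eq:mom}.\qed

\section{Proofs of ergodicity}\label{s:erg}

\subsection{Proof of Theorem \ref{thm:pol}}\label{s:pol}

Let $V(t)=\frac12\E D(t)$ and $Z(t)=\frac12\E\big(A(u^+(t))-A(u^-(t))\big)$. Since $A(a)-A(b)\ge2^{1-m}(a-b)^m$ for $a\ge b$,
\begin{equation}\label{eq:ZV}
Z\ge\E(D/2)^m\ge V^m .
\end{equation}

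\emph{Step 1: Monotonicity.} For $h>0$, the function $u^+(t+h)$ is the value at time $t$ of a solution driven by $\beta(h+\cdot)-\beta(h)$. It therefore lies below the upper extremal solution for that noise, whose value at time $t$ has the law of $u^+(t)$. Hence $\E A(u^+(t+h))\le\E A(u^+(t))$ almost everywhere in $Q$. The reverse inequality holds for $u^-$. So $Z$ is non-increasing in time, and \eqref{eq:weak} gives
\begin{equation}\label{eq:GV}
GV(t)-GV(t+h)=\int_t^{t+h}Z(s)\dd s\ge hZ(t+h)\ge hV(t+h)^m .
\end{equation}

\emph{Step 2: Comparison of potentials.} Suppose that $GV(t)\le\lambda Gf$ with $\lambda>0$, and let $\lambda'>0$ solve $\lambda'+\frac h{m-1}(\lambda')^m=\lambda$. By \eqref{eq:f} and \eqref{eq:GV},
\[
GV(t+h)+hV(t+h)^m\le G(\lambda'f)+h(\lambda'f)^m .
\]
Put $\Phi=G(V(t+h)-\lambda'f)$. On $\{\Phi>0\}$ we must have $V(t+h)<\lambda'f$. Therefore
\[
\int|\nabla\Phi_+|^2=\int(V(t+h)-\lambda'f)\Phi_+\le0,
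\]
which means that $GV(t+h)\le\lambda'Gf$.

For $s>0$ we have $V(s)\in L^p$ with $p>d$. Hence $GV(s)\in C^1(\bar Q)$, and $GV(s)\le\lambda_0Gf$ for some $\lambda_0$. The map $\lambda\mapsto\lambda'$ is the implicit Euler step for $\dot\lambda=-\lambda^m/(m-1)$. Iterating it and letting $h\to0$, we get $GV(t)\le(\lambda_0^{1-m}+t-s)^{-\frac1{m-1}}Gf$. As $s>0$ is arbitrary,
\begin{equation}\label{eq:pot}
GV(t)\le t^{-\frac1{m-1}}Gf .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:point} and \eqref{eq:sharp}.} Integrating \eqref{eq:pot} gives \eqref{eq:sharp} for $\psi=w$. Integrating it against $-\Delta(1-e^{-nw})\ge0$ and letting $n\to\infty$ gives \eqref{eq:sharp} for $\psi=1$. Next, \eqref{eq:GV} and \eqref{eq:pot} imply
\[
Z(t)\le\frac{GV(t/m)}{t-t/m}\le m^{\frac m{m-1}}\,t^{-\frac m{m-1}}f^m ,
\]
and \eqref{eq:point} follows from \eqref{eq:ZV}. If $\sigma=0$, then $\pm(t+s)^{-\frac1{m-1}}f$ are solutions for every $s>0$. So $D(t)\ge2t^{-\frac1{m-1}}f$, and \eqref{eq:sharp} forces equality.

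\emph{Step 4: Proof of \eqref{eq:sup}.} Take the exponent $\alpha$ that Theorem \ref{thm:holder} provides for the moment $2q$. The integral of $w$ over the part of $[t,t+1]\times Q$ within distance $r\le1$ of any of its points is at least $cr^{d+2}$. Hence, for $0<\lambda\le\alpha/(\alpha+d+2)$,
\[
\|D\|_{L^\infty([t,t+1]\times Q)}\le C\|D\|_{C^\alpha([t,t+1]\times\bar Q)}^{1-\lambda}\Big(\int_t^{t+1}\|D(s)\|_{L^1_w}\dd s\Big)^\lambda .
\]
Choose $\lambda\le1/(2q)$. The Cauchy--Schwarz and Jensen inequalities, together with \eqref{eq:contr}, give \eqref{eq:sup} with $\eps=q\lambda$.\qed

\subsection{Proof of Theorem \ref{thm:exp}}

We first show that the noise removes the degeneracy locally.

\begin{proposition}\label{prop:pos}
Let $x_0\in\bar Q$ and $\sigma(x_0,0)\ne0$. There are an open neighbourhood $O\subset\RR^d$ of $x_0$ and $l,\tau,p_*>0$ with the following property. For every deterministic $\xi\in\cX$, with probability at least $p_*$, there is an interval $I\subset(1,2)$ of length $\tau$ such that
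\[
|u(\cdot;\xi)|\ge l\,w^{1/m}\quad\text{on }I\times(O\cap Q).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:holder}, there are $\alpha>0$ and $R\ge1$ such that $\PP(\|u(1;\xi)\|_{C^\alpha}\le R)\ge\frac12$ for all $\xi$. By the Markov property, it suffices to consider $\|\xi\|_{C^\alpha}\le R$ and to find $I\subset(0,1)$. Since the argument also applies to $-u$, we may assume that $\xi(x_0)\ge0$. We will show that $u\ge lw^{1/m}$ on a fixed cylinder, with probability bounded below.

\emph{Step 1: A barrier.} Choose $h\in\ell^2$ and $r_0\in(0,\frac12)$ such that $\sigma(x,r)\cdot h\ge2$ whenever $|x-x_0|\le r_0$ and $|r|\le r_0$. Choose $\rho\in(0,r_0)$ with $R\rho^\alpha\le r_0/2$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $B_{\rho/2}(x_0)$ and $\chi=1$ outside $B_\rho(x_0)$. Define
\[
b(s,x)=s-\frac{r_0}2-R\chi(x)e^{\lambda s},\qquad0\le s\le r_0 .
\]
Then $b(0,\cdot)\le\xi$. By \eqref{eq:comp}, it is enough to treat the single initial condition $\xi=b(0,\cdot)$, and to show that the probability in question is positive.

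For large $\lambda$ we have $\partial_sb\le\sigma(x,b)\cdot h-1$. To see this, put $y=R\chi e^{\lambda s}$, so that $\partial_sb=1-\lambda y$. If $y\le r_0/2$, then $x\in B_\rho(x_0)$ and $|b|\le r_0$, and so $\sigma(x,b)\cdot h\ge2$. If $y>r_0/2$, use $\sigma(x,b)\cdot h\ge-K|h|(2+y)$.

Assumption \ref{as:noise} gives $|h||\sigma(x,b)-\sigma(x,r)|\le1+C|b-r|$. Consequently,
\begin{equation}\label{eq:bar}
\partial_sb-\sigma(x,r)\cdot h\le C(b-r)\qquad\text{for }r\le b .
\end{equation}
The final profile $\xi':=b(r_0,\cdot)$ equals $r_0/2$ on $B_{\rho/2}(x_0)$.

\emph{Step 2: A Girsanov shift.} For $N\ge1$ let $t_1=r_0/N$. Let $\tilde\PP$ be the equivalent measure under which $\beta(t)-Nht$ is a cylindrical Brownian motion on $[0,t_1]$. Its density has moments of all orders. So the stochastic integrals in \eqref{eq:ent} and \eqref{eq:Lp} split into a $\tilde\PP$-martingale and a drift, in which $\sigma^k\dd\beta^k$ is replaced by $N\sigma\cdot h\dd t$. Since $Nt_1=r_0$, \eqref{eq:Lp} and Gronwall's lemma give
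\begin{equation}\label{eq:tmom}
\sup_{N\ge1}\,\sup_{t\le t_1}\tilde\E\|u(t)\|_{L^p}^p\le C_p .
\end{equation}
Now apply \eqref{eq:ent} to $H=\varrho_\eps^4\,(b(Nt,x)-r)_+^4$. By \eqref{eq:bar}, we have $H_t+NH_r\,\sigma\cdot h\le CNH$. Also $|\nabla_xH_r|^2\le C_\eps(1+|r|)^4H_{rr}$ and $\nabla A(u)=\fra(u)\nabla[\fra](u)$. By Young's inequality,
\[
-H_{rr}|\nabla[\fra](u)|^2-\nabla_xH_r\cdot\nabla A(u)+\tfrac12H_{rr}|\sigma|^2\le C_\eps(1+|u|)^{m+3}.
\]
The initial term vanishes, so \eqref{eq:tmom} and Gronwall's lemma give $\tilde\E\int\varrho_\eps^4(\xi'-u(t_1))_+^4\le C_\eps/N$. Using \eqref{eq:tmom} near the boundary, we conclude that $\tilde\E\|(\xi'-u(t_1))_+\|_{L^1_w}\to0$ as $N\to\infty$.

Hence there is $R'$ with the following property. For every $\eps'>0$ there is $t_1\le\frac12$ such that $u(t_1)$ belongs to
\[
\mathcal B_{\eps'}=\Big\{y\in\bigcap_{p<\infty}L^p:\ \|y\|_{L^{p_0}}\le R',\ \|(\xi'-y)_+\|_{L^1_w}\le\eps'\Big\}
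\]
with positive probability under $\tilde\PP$, and therefore under $\PP$.

\emph{Step 3: Positivity up to the boundary.} For small $\rho_1>0$, set
\[
\zeta=3-\frac{|x-x_0|^2}{\rho_1^2}\quad\text{if }x_0\in Q,\qquad\zeta=3-\frac{|x-x_0|^2+w(x)}{\rho_1^2}\quad\text{if }x_0\in\partial Q .
\]
In the first case, $w$ is bounded below on $\{\zeta>0\}$. In the second case, $\nabla w\cdot\nabla\zeta\le0$ on $\{\zeta>0\}$, because $\nabla w(x_0)\ne0$. So $\zeta$ and $\zeta-1$ are localisers. Moreover, $O_0\subset B_{\rho/2}(x_0)$, and $O_2\supset O\cap Q$ for some neighbourhood $O$ of $x_0$. Fix $l\le1$ such that $4lw^{1/m}\le r_0/2$ on $Q$.

Let $u'=u(\cdot;\xi')$. Apply Lemma \ref{lem:DG} to $-u'$ on $(0,2\tau)$, with $k=-4l$, $\tau_0=0$ and $\eps=2\tau|Q|$. Its constant does not depend on $\tau$. So we can fix $\tau\le\frac14$ such that the event
\[
\Gamma=\{u'\ge3lw^{1/m}\text{ a.e. on }(0,2\tau)\times O_1\}
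\]
has probability at least $\frac34$.

For $y\in\mathcal B_{\eps'}$, let $E=\{(t,x)\in(0,2\tau)\times O_1:u(t,x;y)<2lw^{1/m}\}$. By \eqref{eq:comp},
\[
l\,\E\Big(\one_\Gamma\iint_Ew^{1+\frac1m}\Big)\le\E\int_0^{2\tau}\|(u'(t)-u(t;y))_+\|_{L^1_w}\dd t\le\eps' .
\]
Since $w>0$ in $Q$, it follows that $\one_\Gamma|E|\to0$ in probability as $\eps'\to0$, uniformly in $y\in\mathcal B_{\eps'}$. Apply Lemma \ref{lem:DG} to $-u(\cdot;y)$ on $(0,2\tau)$, with the localiser $\zeta-1$, $k=-2l$ and $\tau_0=\tau$. For sufficiently small $\eps'$ we obtain
\[
\PP\big(u(\cdot;y)\ge lw^{1/m}\text{ a.e. on }(\tau,2\tau)\times O_2\big)\ge\tfrac12\qquad\text{for all }y\in\mathcal B_{\eps'}.
\]
Step 2 and the Markov property at time $t_1$ complete the proof, with $I=(t_1+\tau,t_1+2\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Cover $\bar Q$ by finitely many neighbourhoods $O^1,\dots,O^J$ from Proposition \ref{prop:pos}. We may take $l,\tau,p_*$ to be the same for all of them. Let $\phi_j\in C_c^\infty(O^j)$ be non-negative with $\sum_{j=1}^J\phi_j=1$ on $\bar Q$, and put $\phi_0=0$. Choose $\Lambda\ge1$ so large that the weights $\psi_j=(\Lambda+\phi_j)w$ satisfy $-\Delta\psi_j\ge1$ for $0\le j\le J$. For $\xi\ge\txi$, define
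\[
\mathcal V(\xi,\txi)=\sum_{j=0}^J\Big(\int(\xi-\txi)\psi_j\Big)^{1/2},
\]
which is comparable to $\|\xi-\txi\|_{L^1_w}^{1/2}$. We claim that there is $\eps_0>0$ such that, for all deterministic $\xi\ge\txi$ in $\cX$,
\begin{equation}\label{eq:step}
\E\,\mathcal V\big(u(2;\xi),u(2;\txi)\big)\le(1-\eps_0)\,\mathcal V(\xi,\txi).
\end{equation}

Write $u=u(\cdot;\xi)$, $\tilde u=u(\cdot;\txi)$, $v=u-\tilde u\ge0$ and $z=A(u)-A(\tilde u)\ge0$. We may assume that $a:=\|\xi-\txi\|_{L^1_w}>0$. By \eqref{eq:weak}, each $M_j(t)=\int v(t)\psi_j$ is a non-negative supermartingale, and
\begin{equation}\label{eq:diss}
\E\int_0^2\|z\|_{L^1}\dd t\le M_0(0)-\E M_0(2).
\end{equation}
Suppose that \eqref{eq:step} fails with some $\eps$ in place of $\eps_0$. Every $M_j^{1/2}$ is a supermartingale. Hence $M_j(0)^{1/2}-\E M_j(t)^{1/2}\le C\eps a^{1/2}$ for all $j$ and all $t\le2$. Since $\E M_j(t)\le M_j(0)$,
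\[
\E\big(M_j(t)^{1/2}-M_j(0)^{1/2}\big)^2\le2M_j(0)^{1/2}\big(M_j(0)^{1/2}-\E M_j(t)^{1/2}\big)\le C\eps a .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:flat}
\E|M_j(t)-M_j(0)|\le C\sqrt\eps\,a,\qquad t\le2,\quad0\le j\le J .
\end{equation}

Choose $j\ge1$ such that $Y(t):=M_j(t)-M_0(t)=\int v(t)\phi_jw$ satisfies $Y(0)\ge a/J$. We always have $z\ge\frac12|u|^{m-1}v$. On the event that Proposition \ref{prop:pos} provides for $O^j$, it follows that $z\ge cw^{1-\frac1m}v\ge c'wv$ on $I\times(O^j\cap Q)$. On this event, therefore,
\[
\int_0^2\|z\|_{L^1}\dd t\ge c'\int_IY(t)\dd t\ge c'\Big(\frac{\tau a}J-\int_0^2|Y(t)-Y(0)|\dd t\Big).
\]
Taking expectations and using \eqref{eq:diss} and \eqref{eq:flat}, we get $p_*\tau a/J\le C\sqrt\eps\,a$. This is impossible for small $\eps$, which proves \eqref{eq:step}.

We iterate \eqref{eq:step} with the Markov property, and use the supermartingale property at intermediate times. This gives \eqref{eq:half} for ordered data in $\cX$. The general case follows by comparison with $\xi\vee\txi$ and $\xi\wedge\txi$, and by density.

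Applying \eqref{eq:half} conditionally on $\mathcal F_1$ to $u^\pm(1)$, we find $\E\|D(t)\|_{L^1_w}^{1/2}\le Ce^{-ct}$ for $t\ge1$. By H\"older's inequality and \eqref{eq:mom},
\[
\E\|D(t)\|_{L^1_w}\le\big(\E\|D(t)\|_{L^1_w}^{1/2}\big)^{2/3}\big(\E\|D(t)\|_{L^1_w}^2\big)^{1/3}\le Ce^{-2ct/3}.
\]
Now \eqref{eq:exp} follows from \eqref{eq:sup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Choose $p\ge m+3$ and $a>0$ so large that
\[
b:=a(m-1)-2-\frac{2m}p>0\qquad\text{and}\qquad\Big(1+\frac mp\Big)\frac{2+a}b\le\frac1{m-1}+\eps .
\]
Let $n\ge ap\max\{1,c_2/c_1\}$, where $c_1,c_2$ are the constants in \eqref{eq:Lp}. In polar coordinates $(|x|,\vartheta)$, put $\xi_1=|x|^a\cos n\vartheta$. Let $u$ be the solution started from either $0$ or $\xi_1$.

The rotation by $\pi/n$ changes the sign of $\sigma$ and of the initial condition. By uniqueness, it changes the sign of $u$, and hence of $F=|u|^{\frac{p+m-3}2}u$. So all angular frequencies of $F$ have modulus at least $n$. For every radial weight $\chi\ge0$, this gives
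\[
\int\chi\frac{F^2}{|x|^2}\le\frac1{n^2}\int\chi|\nabla F|^2 .
\]
Take $\chi=(|x|^2+s)^{-ap/2}$ with $s>0$. Then $|\nabla\chi|\le ap\,\chi/|x|$, so the term with $c_2$ in \eqref{eq:Lp} is absorbed by the term with $c_1$. Moreover, $\chi|\sigma|^2\le1$ and $\chi|\xi_1|^p\le1$. Using \eqref{eq:mom} and letting $s\to0$, we obtain
\begin{equation}\label{eq:flatzero}
\E\int|u(t)|^p|x|^{-ap}\le C(1+t).
\end{equation}

Fix $\phi\in C_c^\infty(Q)$ with $\int\xi_1\phi=1$. For $\rho\le\frac12$ let $\phi_\rho=\phi(\cdot/\rho)$, so that $\int\xi_1\phi_\rho=\rho^{2+a}$. For $t\ge1$, \eqref{eq:weak}, H\"older's inequality and \eqref{eq:flatzero} give
\[
\Big|\E\int(u(t)-u(0))\phi_\rho\Big|\le C\rho^{-2}\int_0^t\E\int_{B_\rho}|u|^m\dd s\le Ct^{1+\frac mp}\rho^{am-\frac{2m}p}=Ct^{1+\frac mp}\rho^b\rho^{2+a}.
\]
Choose $\rho^b=c\,t^{-1-m/p}$ with $c$ so small that the right hand side is at most $\frac14\rho^{2+a}$. Then
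\[
\E\int u(t;\xi_1)\phi_\rho-\E\int u(t;0)\phi_\rho\ge\tfrac12\rho^{2+a}\ge c'\,t^{-\frac1{m-1}-\eps}.
\]
The functionals $g\mapsto\int g\phi_\rho$ are Lipschitz on $L^1_w$ uniformly in $\rho$, since $w$ is bounded below on $B_{1/2}$. The triangle inequality for $\mathcal W_{1,L^1_w}$ completes the proof.\qed

\appendix
\section{Two lemmas on the weight}

\begin{lemma}\label{lem:gs}
If $\Phi,\Psi\in H^1_{\mathrm{loc}}(Q)$ and $\Phi$ has compact support, then
\begin{equation}\label{eq:gs}
\int\nabla(w\Phi)\cdot\nabla(w\Psi)=\int w^2\nabla\Phi\cdot\nabla\Psi+\int w\Phi\Psi .
\end{equation}
If $\Psi\in H^1_{\mathrm{loc}}(Q)$ is bounded and $w\nabla\Psi\in L^2$, then $w\Psi\in H^1_0$ and \eqref{eq:gs} holds with $\Phi=\Psi$.
\end{lemma}

\begin{proof}
The difference of the two gradient integrals is
\[
\int\nabla w\cdot\nabla(w\Phi\Psi)=-\int w\Phi\Psi\,\Delta w=\int w\Phi\Psi.
\]
For the second claim, apply \eqref{eq:gs} to $\varrho_\eps\Psi$ in both arguments. Then let $\eps\to0$, using $w|\nabla\varrho_\eps|\le C\one_{\{w\le2\eps\}}$.
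\end{proof}

\begin{lemma}\label{lem:sob}
Let $\gamma=1-\frac1m$ and $\nu=\gamma/(5d)$. If $g\in H^1_0$ and $g=w$ on a measurable set $E\subset Q$, then
\[
\int_Ew^\gamma\le C\|\nabla g\|_{L^2}^2\Big(\int_Ew^{1+\frac1m}\Big)^\nu .
\]
\end{lemma}

\begin{proof}
We may assume that $|E|>0$. Define $s\in(0,C]$ by $s^{5d}=\int_Ew^{1+\frac1m}$. By Hardy's inequality,
\[
\int_{E\cap\{w\le s\}}w^\gamma\le s^\gamma\int\frac{g^2}{w^2}\le Cs^\gamma\|\nabla g\|_{L^2}^2 .
\]
The set $E'=E\cap\{w>s\}$ has measure at most $Cs^{5d-2}$. The embedding of $H^1_0$ into $L^{\frac{2d}{d-1}}$ (into $L^\infty$ if $d=1$) gives
\[
\int_{E'}w^\gamma\le Cs^{-2}\int_{E'}g^2\le Cs^{-2}|E'|^{\frac1d}\|\nabla g\|_{L^2}^2\le Cs\|\nabla g\|_{L^2}^2 .
\]
Since $s\le Cs^\gamma$, the lemma follows.
\end{proof}

\end{document}
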